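\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}[2]{D(#1\|#2)}
\newcommand{\ed}{\stackrel{\mathrm{def}}{=}}
\newcommand{\tcO}{\tilde{\mathcal{O}}}
\newcommand{\rnat}{r_n^{\mathrm{nat}}}
\newcommand{\rperm}{r_n^{\PP_\sigma}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title{Competitive Distribution Estimation by Taking Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distribution over $k$ symbols can be learned from $n$ samples almost as well
as by an oracle that knows it, provided the oracle must give equal
probabilities to symbols observed equally often. Orlitsky and Suresh showed
that the excess KL divergence is $\tcO(\min(k/n,1/\sqrt n))$, and that the same
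bound holds against an oracle that knows the distribution up to a permutation.
Their proof relies on the lengthy analysis of a smoothed Good--Turing
estimator.

We give a short, self-contained proof of both bounds, using a linear-time
estimator defined by one formula. Good--Turing compares the numbers of symbols
seen $t$ and $t+1$ times. We compare the numbers seen $t$ and $t+h$ times and
take an $h$th root. The root divides the noise by $h$, so no smoothing is
needed. The analysis consists of a Chernoff bound and a comparison of a power
mean with an arithmetic mean.
\end{abstract}

\section{Introduction}
\subsection{Background}
Let $\Delta_k$ be the set of distributions over $[k]=\{1,\ldots,k\}$, and let
$X^n$ consist of $n\ge1$ independent draws from an unknown $p\in\Delta_k$. An
\emph{estimator} $q$ maps the sample to a distribution $q_{X^n}\in\Delta_k$.
Its expected loss is
\[
r_n(q,p)\ed\EE\,\KL{p}{q_{X^n}},
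\qquad\text{where}\qquad
\KL pq\ed\sum_x p(x)\log\frac{p(x)}{q(x)}.
\]
We usually drop the subscript $X^n$. The min-max loss of a collection
$P\subseteq\Delta_k$ is
\[
r_n(P)\ed\inf_q\sup_{p\in P}r_n(q,p).
\]
For fixed $n$, $r_n(\Delta_k)$ tends to infinity with $k$. For large alphabets
one therefore compares an estimator, distribution by distribution, with an
oracle of limited power.

Throughout, logarithms are natural, $a\lesssim b$ means that $a\le Cb$ for an
absolute constant $C$, and $\tcO$ hides powers of $\log n$ only.

\subsection{Prior work}
\citet{OS15} introduced the two oracles of Section~\ref{sec:formulation}. Their
main theorem is that one estimator has regret $\tcO(\min(k/n,1/\sqrt n))$
against both. They reduce the problem to estimating, for each $t$, the combined
probability of the symbols seen $t$ times, and then invoke the estimator and
analysis of \citet{AJOS13}, where the difficulty lies.

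The latter is the work closest to ours. Its estimator switches among three
rules: the empirical frequency, the Good--Turing formula, and a ratio of two
smoothed estimates of the expected number of symbols with a given count. The
smoothing weights are designed to cancel bias, and the proof has to control the
bias and fluctuations of these linear estimates and then of their ratio.

A plain combination of the Good--Turing and empirical estimators is easier to
analyze, but its guarantee is of order $n^{-1/3}$ \citep{OS15b}. Later work
strengthened the bounds. \citet{HO19} obtained regret $\tcO(\mathcal D/n)$ with
high probability, where $\mathcal D$ is the number of distinct counts in the
sample. \citet{HNSW25} showed that under Poisson sampling, nonparametric maximum
likelihood has regret $O(\min(k/n,n^{-2/3})\log^{14}(nk))$ against the
permutation oracle, the weaker of the two. We do not recover these refinements.
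Our aim is a simple proof of the original bound.

We borrow several ideas. The reductions in Lemmas~\ref{lem:perm}
and~\ref{lem:combined} follow \citet{OS15} and \citet{AJOS13}. The latter paper
is also the source of the plan to charge each count the square root of the
number of symbols having it, and to consult counts up to a data-dependent
distance away. The formula for higher moments behind our estimator is due to
\citet{Good53}. Square-root tail bounds go back to \citet{Okamoto59}, and the
transfer from Poisson sampling is standard \citep[Chapter~5]{MU05}. What we
believe is new is to estimate the first moment by a root of a higher one, which
replaces the smoothing and its analysis. Apart from textbook inequalities,
everything we use is proved below.

\section{Competitive formulation}
\label{sec:formulation}
\subsection{Competing with partial information}
Let $\PP_\sigma$ be the partition of $\Delta_k$ into classes of distributions
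that differ only by a permutation of $[k]$. The first oracle is told the class
$P$ that contains $p$, and its worst-case loss is $r_n(P)$. The regret of $q$
against it is
\[
\rperm(q,\Delta_k)\ed\sup_{P\in\PP_\sigma}
\Bigl(\max_{p\in P}r_n(q,p)-r_n(P)\Bigr).
\]

\subsection{Competing with natural estimators}
Let $N_x$ be the \emph{count} of $x$, the number of its appearances in $X^n$. An
estimator is \emph{natural} if, for every sample, $q(x)=q(y)$ whenever
$N_x=N_y$. The second oracle is told $p$ but must be natural. Its loss, and the
regret of $q$ against it, are
\[
\rnat(p)\ed\inf_{q'\text{ natural}}r_n(q',p),
\qquad
\rnat(q,\Delta_k)\ed\sup_{p\in\Delta_k}\bigl(r_n(q,p)-\rnat(p)\bigr).
\]
Section~\ref{sec:results} defines our estimator and states its guarantee, which
Section~\ref{sec:proofs} proves.

\section{Results}
\label{sec:results}
Let $\Phi_t$ be the number of symbols with count $t$, and let
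$L\ed9\log(3n)>9$. For every $t\ge0$ with $\Phi_t\ge1$, define a \emph{lag}
$h=h_t$ and a weight $w_t$ by
\begin{equation}
\label{eq:estimator}
h\ed\max\left(1,\left\lfloor\sqrt{\frac{t}{L\sqrt{\Phi_t}}}\right\rfloor\right),
\qquad
w_t\ed\left(\frac{(t+h)!}{t!}\cdot\frac{\Phi_{t+h}+1}{\Phi_t}\right)^{1/h}.
\end{equation}
Our estimator is
\[
\hat q(x)\ed\frac{w_{N_x}}{Z},\qquad Z\ed\sum_t\Phi_tw_t,
\]
where sums over $t$ run over the counts with $\Phi_t\ge1$. It is natural, and
for $h=1$ its weight is the Good--Turing weight $(t+1)(\Phi_{t+1}+1)/\Phi_t$.
Since $h_t\le\max(1,t)$ and the distinct counts sum to at most $n$, the weights
are computed from the counts with $O(n)$ arithmetic operations and roots.

Theorem~\ref{thm:main} shows that for all $k$ and $n$,
\[
\rperm(\hat q,\Delta_k)\le\rnat(\hat q,\Delta_k)
\le\tcO\left(\min\left(\frac kn,\frac1{\sqrt n}\right)\right).
\]
This is the main theorem of \citet{OS15}, with $\hat q$ in place of the
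estimator of \citet{AJOS13}. As in that theorem, the sample size is exactly $n$
and the hidden factors do not depend on $k$. We have not optimized the power of
the logarithm.

The motivation for~\eqref{eq:estimator} is as follows. The ideal weight is the
arithmetic mean of $np(x)$ over the symbols with count $t$, while $w_t$
estimates the $h$th power mean of the same numbers. Ignore logarithms. These
numbers lie within $\sqrt t$ of $t$, so the two means differ by at most about
$h$. The ratio $\Phi_{t+h}/\Phi_t$ has relative noise $1/\sqrt{\Phi_t}$, so
after the root is taken, $w_t$ has noise $t/(h\sqrt{\Phi_t})$. The lag balances
the two errors.

\section{Proofs}
\label{sec:proofs}
We first reduce both regrets to a sum of errors, one for each count. We then
show that the sample has two properties with high probability, and finally
bound each error deterministically from these properties.

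\subsection{Relation between the two regrets}
\begin{Lemma}
\label{lem:perm}
Every estimator $q$ satisfies $\rperm(q,\Delta_k)\le\rnat(q,\Delta_k)$.
\end{Lemma}
\begin{proof}
It suffices to show that $r_n(P)\ge\rnat(p)$ whenever $p\in P\in\PP_\sigma$.
Put the uniform prior on the finite set $P$, and let
\[
q^*(x)=\frac{\sum_{p'\in P}p'(x)\prod_y p'(y)^{N_y}}
{\sum_{p'\in P}\prod_y p'(y)^{N_y}}
\]
be the posterior mean, taken to be uniform if the denominator vanishes.
Exchanging two symbols with equal counts permutes $P$ and preserves the
products, so $q^*$ is natural. For any estimator $q'$,
\[
\max_{p'\in P}r_n(q',p')
\ge\frac1{|P|}\sum_{p'\in P}r_n(q',p')
\stackrel{(a)}{\ge}\frac1{|P|}\sum_{p'\in P}r_n(q^*,p')
\stackrel{(b)}{\ge}\rnat(p).
\]
Here $(a)$ holds because, given the sample, the posterior expected loss of $q'$
exceeds that of $q^*$ by $\KL{q^*}{q'}\ge0$. Step $(b)$ holds because $q^*$ is
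natural and, by relabeling, $\rnat$ is constant on $P$.
\end{proof}

\subsection{Relation to combined probability estimation}
Write $\lambda_x\ed np(x)$. For each $t$ with $\Phi_t\ge1$, define the ideal
weight and the error of $w_t$ as
\[
\mu_t\ed\frac1{\Phi_t}\sum_{x:N_x=t}\lambda_x,
\qquad
E_t\ed\Phi_t\frac{(\mu_t-w_t)^2}{w_t}.
\]
The symbols with count $t$ have combined probability $S_t=\Phi_t\mu_t/n$ under
$p$, and $\hat S_t=\Phi_tw_t/Z$ under $\hat q$.

\begin{Lemma}
\label{lem:combined}
For every $p$, we have $r_n(\hat q,p)-\rnat(p)\le\EE\,\KL S{\hat S}$.
Furthermore, for every sample,
\[
\KL S{\hat S}\le\min\Bigl(\frac1n\sum_tE_t,\ L\Bigr).
\]
\end{Lemma}
\begin{proof}
If $q'$ is natural, with combined probabilities $S'_t$, then
$q'(x)/\hat q(x)=S'_t/\hat S_t$ whenever $N_x=t$. Hence
\[
\KL p{\hat q}-\KL p{q'}=\KL S{\hat S}-\KL S{S'}\le\KL S{\hat S},
\]
which gives the first claim. Next, by $\log z\le z-1$ and
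$\sum_t\Phi_t\mu_t=n$,
\[
n\KL S{\hat S}
=\sum_t\Phi_t\mu_t\log\frac{\mu_t}{w_t}+n\log\frac Zn
\le\sum_t\Phi_t\Bigl(\frac{\mu_t^2}{w_t}-2\mu_t+w_t\Bigr)
=\sum_tE_t.
\]
Finally, the unseen symbols contribute at most $\Phi_1+1\le n+1$ to $Z$. For
$t\ge1$ we have $h\le t$, so $w_t\le2t(n+1)$. Thus
$Z\le(2n+1)(n+1)\le6n^2$. Since $\Phi_tw_t\ge1$, every $\hat S_t$ is at least
$1/(6n^2)$, and $\KL S{\hat S}\le\log(6n^2)\le L$.
\end{proof}

\subsection{Typical samples}
We use the Chernoff bound in the following form.

\begin{Lemma}
\label{lem:chernoff}
Let $Y$ be Poisson, or a sum of independent $[0,1]$-valued variables, with mean
$\nu$. For every $u>0$,
\[
\Pr\bigl(|\sqrt Y-\sqrt\nu|>u\bigr)\le2e^{-u^2}.
\]
\end{Lemma}
\begin{proof}
We may assume $\nu>0$. In both cases $\EE z^Y\le e^{\nu(z-1)}$ for all $z>0$.
Markov's inequality with $z=y/\nu$ bounds $\Pr(Y\ge y)$ for $y>\nu$, and
$\Pr(Y\le y)$ for $0<y<\nu$, by $e^{-d}$, where
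\[
d=y\log\frac y\nu-y+\nu\ge2y\Bigl(1-\sqrt{\nu/y}\Bigr)-y+\nu
=(\sqrt y-\sqrt\nu)^2.\qedhere
\]
\end{proof}

Call a pair of integers $0\le t\le n$ and $h\ge1$ \emph{admissible} if $h=1$ or
$h^2L\le t$. There are at most $2n^2$ such pairs, and they include every pair
used in~\eqref{eq:estimator}. For an admissible pair, let
\[
\rho_x\ed\frac{t!}{(t+h)!}\,\lambda_x^h,
\qquad
A_{t,h}\ed\sum_{x:N_x=t}\rho_x.
\]
Call the sample \emph{typical} if
\begin{align}
\bigl|\sqrt{N_x}-\sqrt{\lambda_x}\bigr|&\le\sqrt L
&&\text{for every symbol }x,\label{eq:local}\\
\bigl|\sqrt{A_{t,h}}-\sqrt{\Phi_{t+h}+1}\bigr|&\le2L
&&\text{for every admissible }(t,h).\label{eq:moment}
\end{align}

\begin{Lemma}
\label{lem:typical}
The sample is typical with probability at least $1-1/n$.
\end{Lemma}
\begin{proof}
Suppose first that the $N_x$ are independent Poisson variables with means
$\lambda_x$. Let $u=\sqrt L-1\ge2\sqrt{\log(3n)}$, so that
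$e^{-u^2}\le(3n)^{-4}$.

We claim that a symbol $x$ violates~\eqref{eq:local} with probability at most
$2\lambda_xe^{-u^2}$. For $\lambda_x\ge1$, this follows from
Lemma~\ref{lem:chernoff}. For $\lambda_x<1$, each violating value $s$ of $N_x$
has $s\ge1$ and $\sqrt{s-1}>\sqrt{\lambda_x}+u$, so the claim follows from the
same lemma and $\Pr(N_x=s)\le\lambda_x\Pr(N_x=s-1)$. Summing over $x$,
\eqref{eq:local} fails with probability at most $2ne^{-u^2}$.

Now fix an admissible pair. The Poisson law satisfies
\[
\Pr(N_x=t+h)=\rho_x\Pr(N_x=t).
\]
Therefore the two sums of independent variables
\[
A'=\sum_{x:\rho_x\le4L}\rho_x\ind{N_x=t}
\qquad\text{and}\qquad
\Phi'=\sum_{x:\rho_x\le4L}\ind{N_x=t+h}
\]
have the same mean. By Lemma~\ref{lem:chernoff} applied to $A'/(4L)$ and to
$\Phi'$, except with probability $4e^{-u^2}$,
\[
\bigl|\sqrt{A'}-\sqrt{\Phi'+1}\bigr|\le2\sqrt L\,u+u+1\le2L.
\]
If~\eqref{eq:local} holds, then $A'=A_{t,h}$ and $\Phi'=\Phi_{t+h}$, because
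every $x$ with $N_x\le t+h$ has $\rho_x\le4L$. Indeed,
$\sqrt{\lambda_x}\le\sqrt{t+h}+\sqrt L$. For $h=1$ this gives
$\rho_x\le(1+\sqrt L)^2\le4L$. For $h\ge2$ we have $\sqrt L\le\sqrt t/h$, and it
gives
\[
\rho_x\le(\lambda_x/t)^h\le(1+h/t)^h(1+1/h)^{2h}\le e^3\le4L.
\]

Thus Poisson counts are atypical with probability at most
$(2n+8n^2)e^{-u^2}\le10n^2(3n)^{-4}$. Conditioned on $\sum_xN_x=n$, they are
distributed as the counts of $X^n$. This event has probability
$e^{-n}n^n/n!\ge1/(e\sqrt n)$, so $X^n$ is atypical with probability at most
$e\sqrt n\cdot10n^2(3n)^{-4}\le1/n$.
\end{proof}

\subsection{The error for a single count}
\begin{Lemma}
\label{lem:single}
For a typical sample and every $t$ with $\Phi_t\ge1$, we have
$E_t\lesssim L^4$ if $t=0$, and $E_t\lesssim L^5\sqrt{\Phi_t}$ if $t\ge1$.
\end{Lemma}
\begin{proof}
Drop the subscript from $\Phi_t,h_t,\mu_t,w_t$, and write $A=A_{t,h}$ and
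$B=\Phi_{t+h}+1$. Let
\[
m\ed\Bigl(\frac1\Phi\sum_{x:N_x=t}\lambda_x^h\Bigr)^{1/h},
\qquad\text{so that}\qquad
\Bigl(\frac mw\Bigr)^h=\frac AB.
\]
Since $B\ge1$, Equation~\eqref{eq:moment} gives $\sqrt{A/B}\le3L$, and hence
\begin{equation}
\label{eq:AB}
\frac{(A-B)^2}{B}=\bigl(\sqrt A-\sqrt B\bigr)^2\bigl(1+\sqrt{A/B}\bigr)^2
\lesssim L^4.
\end{equation}

If $h=1$, then $\Phi\mu=(t+1)A$ and $\Phi w=(t+1)B$, so
$E_t=(t+1)(A-B)^2/B\lesssim(t+1)L^4$. This suffices, since $h=1$ means that
$t<4L\sqrt\Phi$. In particular it covers $t=0$.

Now let $h\ge2$, so that
\begin{equation}
\label{eq:lag}
h^2L\sqrt\Phi\le t\le4h^2L\sqrt\Phi.
\end{equation}
By~\eqref{eq:local}, every $\lambda_x$ with $N_x=t$ lies in the interval
\[
J=\bigl[(\sqrt t-\sqrt L)^2,(\sqrt t+\sqrt L)^2\bigr]
\subseteq\bigl[(1-1/h)^2t,\,(1+1/h)^2t\bigr]
\subseteq[t/4,\,9t/4],
\]
and so do the means $\mu$ and $m$. We split the error into noise and bias,
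\[
E_t\le2\Phi\frac{(m-w)^2}{w}+2\Phi\frac{(m-\mu)^2}{w}.
\]

\emph{Noise.} For $z>0$, the AM--GM inequality gives
$1+z+\cdots+z^{h-1}\ge hz^{(h-1)/2}$, and therefore
\[
\frac{(z-1)^2}{z}\le\frac{(z^h-1)^2}{h^2z^h}.
\]
Taking $z=m/w$,
\[
\Phi\frac{(m-w)^2}{w}
\le\frac{m}{h^2}\cdot\frac\Phi A\cdot\frac{(A-B)^2}{B}
\stackrel{(a)}{\lesssim}\frac{tL^4}{h^2}
\stackrel{(b)}{\lesssim}L^5\sqrt\Phi.
\]
Step $(a)$ uses~\eqref{eq:AB}, $m\le9t/4$, and
$\Phi/A\le((t+h)/m)^h\le(1+h/t)^h(1-1/h)^{-2h}\le16e$.
Step $(b)$ uses~\eqref{eq:lag}.

\emph{Bias.} Hoeffding's lemma \citep{Hoeffding63} states that a mean-zero
variable $U$ confined to an interval of length $R$ satisfies
$\EE e^{sU}\le e^{s^2R^2/8}$. Apply it to $\lambda_x-\mu$, with $x$ uniform among
the symbols of count $t$, $R=|J|=4\sqrt{tL}$, and $s=h/\mu\le4h/t$. Since
$z\le e^{z-1}$,
\[
\Bigl(\frac m\mu\Bigr)^h
\le\frac1\Phi\sum_{x:N_x=t}e^{h(\lambda_x-\mu)/\mu}
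\le e^{32h^2L/t}.
\]
By Jensen's inequality $m\ge\mu$, so $0\le m-\mu\le m\log(m/\mu)\le72hL$.
Also $w=m(B/A)^{1/h}\ge m/(3L)\ge t/(12L)$. Hence, by~\eqref{eq:lag},
\[
\Phi\frac{(m-\mu)^2}{w}\lesssim\frac{\Phi h^2L^3}{t}\le L^2\sqrt\Phi.\qedhere
\]
\end{proof}

It remains to add up the errors.

\begin{Theorem}
\label{thm:main}
There is an absolute constant $C$ such that for all $k,n\ge1$, with
$L=9\log(3n)$,
\[
\rperm(\hat q,\Delta_k)\le\rnat(\hat q,\Delta_k)
\le CL^5\min\left(\frac kn,\sqrt{\frac Ln}\right).
\]
\end{Theorem}
\begin{proof}
The first inequality is Lemma~\ref{lem:perm}. For the second, note that
$\sum_{t\ge1}\sqrt{\Phi_t}\le\sum_t\Phi_t\le k$, and by the Cauchy--Schwarz
inequality,
\[
\sum_{t\ge1}\sqrt{\Phi_t}
\le\Bigl(\sum_{t=1}^nt\Phi_t\Bigr)^{1/2}\Bigl(\sum_{t=1}^n\frac1t\Bigr)^{1/2}
\le\sqrt{nL}.
\]
Fix $p$. By Lemmas~\ref{lem:combined} and~\ref{lem:single}, every typical sample
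has
\[
\KL S{\hat S}\lesssim\frac{L^5}{n}\min\bigl(k,\sqrt{nL}\bigr).
\]
By Lemmas~\ref{lem:combined} and~\ref{lem:typical}, atypical samples contribute
at most $L/n$ to $\EE\,\KL S{\hat S}$. The first claim of
Lemma~\ref{lem:combined} now gives the bound, uniformly in $p$.
\end{proof}

\end{document}
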